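\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}

\title{The Helly number of Hamming balls via singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alon, Jin and Sudakov that, for $n>t$ and any alphabet $X$ with at least two letters, Hamming balls of radius $t$ in $X^n$ have Helly number $2^{t+1}$. To an irredundant family of $m$ balls we attach a block matrix that has rank at most $2^n$ and at least $m2^{n-t-1}$ nonzero singular values. Its blocks are Kronecker products of $2\times2$ matrices. The proof also yields the Radon-type and weighted forms of the theorem, and it extends to balls of unequal radii.
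\end{abstract}

\section{Introduction}

\subsection{Helly-type theorems for Hamming balls}

By a classical theorem of Helly~\cite{Helly}, if finitely many convex sets in $\R^d$ have no common point, then some $d+1$ or fewer of them already have none. One can ask for such a statement about any family $\mathcal F$ of sets. The \emph{Helly number} of $\mathcal F$ is the least $h$ such that every finite subfamily with empty intersection contains at most $h$ sets with empty intersection. The survey~\cite{BK} describes many results of this kind.

This paper is about Hamming balls. Let $X$ be a set, possibly infinite. For $a,b\in X^n$ write
\[
D(a,b):=\{k\in[n]:a_k\ne b_k\},\qquad \dist(a,b):=|D(a,b)|,
\]
and let $B(a,t):=\{x\in X^n:\dist(a,x)\le t\}$ be the \emph{Hamming ball} of radius $t$ around $a$. Raman, Subedi and Tewari~\cite{RST}, in a study of online learning, asked for the Helly number of these balls when $X=\{0,1\}$. Alon, Jin and Sudakov~\cite{AJS} found it for every alphabet.

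\begin{theorem}[\cite{AJS}]\label{thm:helly}
For all integers $n>t\ge0$ and every set $X$ with $|X|\ge2$, the Hamming balls of radius $t$ in $X^n$ have Helly number $2^{t+1}$.
\end{theorem}

They obtained the upper bound in a stronger, Radon-type form, in which the intersection need not be empty.

\begin{theorem}[\cite{AJS}]\label{thm:radon}
Let $n>t\ge0$ and $|X|\ge2$. Among any Hamming balls $B_1,\dots,B_m$ of radius $t$ in $X^n$ there are at most $2^{t+1}$ whose intersection equals $B_1\cap\dots\cap B_m$.
\end{theorem}

Pohoata, Yang and Zhang~\cite{PYZ} later used the polynomials constructed in~\cite{AJS} to prove a colorful version of Theorem~\ref{thm:helly}. Cho, Holmsen, Jung and Liu~\cite{CHJL} derived further consequences of Theorem~\ref{thm:radon} in abstract convexity. Both papers rely on the original argument, which is the only earlier proof for general alphabets that we know of. Our aim is to give a simpler, self-contained proof of both theorems.

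\subsection{Set-pair inequalities and matrix rank}

As in~\cite{AJS}, the problem reduces to one about pairs of strings, in the spirit of the set-pair inequalities of Bollob\'as~\cite{Bollobas} and F\"uredi~\cite{Furedi}.

\begin{definition}
Let $f(t;X)$ be the largest $m$ for which, for some $n>t$, there are strings $a_1,\dots,a_m,b_1,\dots,b_m\in X^n$ with $\dist(a_i,b_j)>t$ exactly when $i=j$.
\end{definition}

\begin{theorem}[\cite{AJS}]\label{thm:f}
If $t\ge0$ and $|X|\ge2$, then $f(t;X)=2^{t+1}$.
\end{theorem}

To deduce Theorem~\ref{thm:radon}, let $a_i$ be a center of $B_i$, and take an inclusion-minimal $I\subseteq[m]$ with $\bigcap_{i\in I}B_i=\bigcap_{i=1}^mB_i$. By minimality, for each $i\in I$ some point $b_i\notin B_i$ lies in every $B_j$ with $j\in I\setminus\{i\}$. The pairs $(a_i,b_i)_{i\in I}$ then show that $|I|\le f(t;X)$. When the intersection is empty, this gives the upper bound in Theorem~\ref{thm:helly}.

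We also recover the weighted refinement of Theorem~\ref{thm:f} from~\cite{AJS}. It is stated in terms of the numbers
\begin{equation}\label{eq:V}
V_{r,s}:=\sum_{0\le j<s/2}\binom rj+
\begin{cases}
0&\text{if $s$ is odd},\\
\binom{r-1}{s/2-1}&\text{if $s$ is even}.
\end{cases}
\end{equation}

The original proof assigns to each pair $(a_i,b_i)$ at least $2^{n-t-1}$ multilinear polynomials and shows that all of them together are linearly independent. This requires an evaluation point for each polynomial, a specially chosen order on the subsets of $[n]$, and a case analysis of the evaluations, in which ties need a separate argument. We keep the idea that each pair takes up a $2^{-t-1}$ fraction of a $2^n$-dimensional space, but we use none of these constructions.

Our starting point is the rank argument of Lov\'asz, Ne\v{s}et\v{r}il and Pultr~\cite{LNP}, which settles the case $n=t+1$. For $X\subseteq\R$, the matrix with entries $\prod_k(a_{i,k}-b_{j,k})$ is then diagonal and nonsingular, and it has rank at most $2^n$. For general $n$, we replace each factor $a_{i,k}-b_{j,k}$ by a $2\times2$ triangular matrix, and the product by a Kronecker product. The rank is still at most $2^n$. The off-diagonal blocks do not vanish, but they are small compared with many singular values of the diagonal blocks, and this is enough.

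The general tools involved are standard. Blocks take the place of entries in the fractional Haemers bound~\cite{Blasiak,BC}. Lower bounds on the rank of nearly diagonal matrices have many uses in combinatorics; see~\cite{Alon}. Breaking ties by geometrically decreasing perturbations is familiar from linear programming~\cite{Charnes}. Our contribution is the block matrix, together with a choice of weights that makes the count of its large singular values sharp.

Section~\ref{sec:general} proves Theorem~\ref{thm:f} and its weighted form, and completes the proof of Theorem~\ref{thm:helly}. In Section~\ref{sec:binary}, the same weights reduce the stronger result of~\cite{AJS} for binary strings to the triangle inequality. Section~\ref{sec:concluding} treats unequal radii and mentions a question that we leave open.

\section{General strings}\label{sec:general}

The lower bounds come from the following known example~\cite{RST,AJS}.

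\begin{proposition}\label{prop:lower}
Let $n>t\ge0$ and $|X|\ge2$. Then $f(t;X)$ and the Helly number of the Hamming balls of radius $t$ in $X^n$ are both at least $2^{t+1}$.
\end{proposition}

\begin{proof}
Assume $0,1\in X$. For $u\in\{0,1\}^{t+1}$, let $a_u$ be $u$ followed by $n-t-1$ zeros, and let $b_u$ be the complement of $u$ followed by $n-t-1$ zeros. Then $\dist(a_u,b_v)>t$ exactly when $u=v$. Thus $f(t;X)\ge2^{t+1}$, and every proper subfamily of the balls $B(a_u,t)$ has a common point. The whole family has none, since for each $x\in X^n$ some $a_u$ differs from $x$ in all of the first $t+1$ coordinates.
\end{proof}

For the upper bound, we give coordinate $k$ the weight
\[
w_k:=1-2^{-k}.
\]
For $D\subseteq[n]$ and $\sigma\in\{-1,1\}^n$, put $w(D,\sigma):=\sum_{k\in D}\sigma_kw_k$. Note that $w(D,\sigma)\le|D|$.

\begin{claim}\label{claim:signs}
If $|D|=t+s$ with $s\ge1$, and $\sigma\in\{-1,1\}^n$ is uniformly random, then
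\[
\Pr[w(D,\sigma)>t]=\frac{V_{t+s,s}}{2^{t+s}}\ge\frac1{2^{t+1}}.
\]
\end{claim}

\begin{proof}
Let $d:=\min D$ and $S:=\sum_{k\in D}\sigma_k$. The difference $S-w(D,\sigma)=\sum_{k\in D}\sigma_k2^{-k}$ lies in $(-1,1)$ and has the sign of $\sigma_d$. Hence $w(D,\sigma)>t$ if and only if
\begin{equation}\label{eq:event}
S>t,\qquad\text{or}\qquad S=t\ \text{ and }\ \sigma_d=-1.
\end{equation}
If exactly $j$ of the signs on $D$ are negative, then $S=t+s-2j$. So by~\eqref{eq:V}, exactly $V_{t+s,s}$ sign patterns on $D$ satisfy~\eqref{eq:event}.

For the inequality, condition on the $t$ largest elements of $D$ having sign $+1$, an event of probability $2^{-t}$. Reversing the other $s$ signs on $D$ negates both $S-t$ and $\sigma_d$, so it exchanges~\eqref{eq:event} with its complement. The conditional probability of~\eqref{eq:event} is therefore $1/2$.
\end{proof}

We now prove the upper bound in Theorem~\ref{thm:f}, in its weighted form. Below, $\|\cdot\|$ denotes the Euclidean norm of a vector and the largest singular value of a matrix. We use the fact that the singular values of a Kronecker product are the products of the singular values of its factors. This follows by taking the Kronecker product of their singular value decompositions.

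\begin{theorem}[{\cite[Theorem 2.3]{AJS}}]\label{thm:general}
Let $n>t\ge0$ and $a_1,\dots,a_m,b_1,\dots,b_m\in X^n$. Suppose that $\dist(a_i,b_i)=t+s_i$ with $s_i\ge1$ for each $i$, and that $\dist(a_i,b_j)\le t$ whenever $i\ne j$. Then
\begin{equation}\label{eq:main}
\frac{m}{2^{t+1}}\le\sum_{i=1}^m\frac{V_{t+s_i,s_i}}{2^{t+s_i}}\le1.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is part of Claim~\ref{claim:signs}. For the second, we may assume $X\subseteq\R$, since the strings use only finitely many letters. Let $z$ be a large real number. Asymptotic notation refers to $z\to\infty$ with the strings fixed. For $x\in\R$ and $c\in\R^n$, define
\[
U(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
M(c):=U(c_1z^{w_1})\otimes\dots\otimes U(c_nz^{w_n}).
\]
Since $U(x)U(y)=U(x+y)$, we have $M(a-b)=M(a)M(-b)$. Hence the block matrix
\[
G:=\big(M(a_i-b_j)\big)_{i,j=1}^m=
\begin{pmatrix}M(a_1)\\ \vdots\\ M(a_m)\end{pmatrix}
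\begin{pmatrix}M(-b_1)&\cdots&M(-b_m)\end{pmatrix}
\]
has rank at most $2^n$.

As $\det U(x)=1$, the singular values of $U(x)$ are $\|U(x)\|$ and $\|U(x)\|^{-1}$. Both equal $1$ when $x=0$, and $|x|\le\|U(x)\|\le1+|x|$ for all $x$. Multiplying over the coordinates, we find that the $2^n$ singular values of $M(a-b)$ are
\begin{equation}\label{eq:sv}
\Theta\big(z^{\,w(D(a,b),\sigma)}\big),\qquad\text{one for each }\sigma\in\{-1,1\}^n.
\end{equation}

Write $G=\Delta+E$, where $\Delta$ consists of the diagonal blocks and $E$ of the others. For $i\ne j$ we have $|D(a_i,b_j)|\le t$, so~\eqref{eq:sv} gives $\|E\|=O(z^t)$. By~\eqref{eq:sv} and Claim~\ref{claim:signs}, the block-diagonal matrix $\Delta$ has
\[
N:=2^n\sum_{i=1}^m\frac{V_{t+s_i,s_i}}{2^{t+s_i}}
\]
singular values that grow faster than $z^t$. Fix $z$ so large that they all exceed $\|E\|$. The corresponding right singular vectors span an $N$-dimensional space, and every nonzero $v$ in this space satisfies $\|\Delta v\|>\|Ev\|$, so $Gv\ne0$. Therefore $N\le\rank G\le2^n$.
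\end{proof}

Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:f}, and hence Theorems~\ref{thm:helly} and~\ref{thm:radon}.

\medskip
\noindent\textbf{Remark.}
The weights serve only to gain a factor of $2$. With every $w_k$ equal to $1$, the same argument gives $m\le2^{t+2}$, because a pair at distance $t+2$ then contributes only $2^{n-t-2}$ large singular values. The perturbation lifts enough of the singular values of order exactly $z^t$ above the threshold. Since all weights remain below $1$, the off-diagonal blocks stay within it.

\section{Binary strings}\label{sec:binary}

Over two letters, Alon, Jin and Sudakov showed that it suffices to bound the average of $\dist(a_i,b_j)$ and $\dist(a_j,b_i)$. They did so by exhibiting $m$ disjoint events. We use the same events, up to reversing the order of the coordinates. Once they are written in terms of the weights $w_k$, their disjointness is immediate.

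\begin{theorem}[{\cite[Theorem 3.1]{AJS}}]\label{thm:binary}
Let $n>t\ge0$ and $a_1,\dots,a_m,b_1,\dots,b_m\in\{0,1\}^n$. Suppose that $\dist(a_i,b_i)=t+s_i$ with $s_i\ge1$ for each $i$, and that $\dist(a_i,b_j)+\dist(a_j,b_i)\le2t$ whenever $i\ne j$. Then~\eqref{eq:main} holds.
\end{theorem}

\begin{proof}
The function $\rho(x,y):=\sum_{k\in D(x,y)}w_k$ is a metric, and $\rho\le\dist$. For a uniformly random $x\in\{0,1\}^n$, let $\mathcal E_i$ be the event that $\rho(x,b_i)-\rho(x,a_i)>t$. This difference equals $w(D(a_i,b_i),\sigma)$, where $\sigma_k=1$ if $x_k=a_{i,k}$ and $\sigma_k=-1$ otherwise. By Claim~\ref{claim:signs}, $\Pr[\mathcal E_i]=V_{t+s_i,s_i}/2^{t+s_i}\ge2^{-t-1}$. If some $x$ belonged to both $\mathcal E_i$ and $\mathcal E_j$ with $i\ne j$, we would have
\[
2t<\big(\rho(x,b_i)-\rho(x,a_j)\big)+\big(\rho(x,b_j)-\rho(x,a_i)\big)\le\rho(a_j,b_i)+\rho(a_i,b_j)\le2t.
\]
So the events are disjoint, and their probabilities sum to at most $1$.
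\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Inequality~\eqref{eq:main} also gives the Hamming-type bound of~\cite{AJS}: if $s_i\ge s\ge1$ for all $i$, then $m\le2^{t+s}/V_{t+s,s}$. As noted there, this needs only that $V_{t+s,s}/2^{t+s}$ is nondecreasing in $s$. Indeed, Pascal's rule gives $V_{r,2k}=2V_{r-1,2k-1}$ for $r\ge2k\ge2$, and $V_{r,2k+1}-2V_{r-1,2k}=\binom{r-2}{k}-\binom{r-2}{k-1}\ge0$ for $r\ge2k+1\ge3$.

The radii in Theorem~\ref{thm:radon} need not be equal. Suppose that none of the balls $B(a_1,t_1),\dots,B(a_m,t_m)$ in $X^n$ contains the intersection of the others. Then
\[
\sum_{i=1}^m2^{-(t_i+1)}\le1.
\]
To see this, choose $b_i$ outside the $i$th ball and inside all the others, and multiply the $i$th block row of $G$ by $z^{-t_i}$. The rank is unchanged, and now $\|E\|=O(1)$. By~\eqref{eq:sv} and Claim~\ref{claim:signs}, at least $2^{n-t_i-1}$ singular values of the $i$th diagonal block tend to infinity. As before, the total number of these is at most $2^n$.

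Finally, it is asked in~\cite{AJS} whether the bound $2^{t+1}$ survives in the skew setting, where $\dist(a_i,b_j)\le t$ is assumed only for $i<j$. Our proof does not answer this, since it needs the blocks on both sides of the diagonal to be small.

\end{document}
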